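\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Early Stopping for Weak-to-Strong Generalization:\\ Sharp Rates in ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wide student network trained on the predictions of a narrow teacher can outperform the teacher if training is stopped early. For random feature networks, the student's error is known to be at least of the order of the squared teacher error. For ReLU features, Medvedev et al.\ obtained the exponent $1.49$ in place of $2$, under a Gaussian universality ansatz. We determine the exponent without any such ansatz. In growing dimension, the quadratic law holds for polynomial targets and all non-affine Lipschitz activations, with an exact constant. In any fixed dimension $d\ge4$, we find the whole learning curve of the ReLU student up to logarithmic factors. The best exponent rises from $1$ to $2$ as an explicit function of the smoothness of the target, and we characterize the stopping times that attain it. We also show that the ansatz itself can fail for ReLU features.
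\end{abstract}

\noindent{\bf Key Words:} early stopping, gradient flow, random features, sharp rates, weak-to-strong generalization.

\section{Introduction}
A strong model supervised by a weak one can become more accurate than its supervisor. This effect was observed for language models in \cite{burns}, and it has since been studied in several theoretical settings; see \cite{charikar}, \cite{dong}, \cite{wu}. Medvedev et al.\ \cite{med} showed that it already occurs in two-layer random feature networks, where early stopping produces it. Their teacher is the best predictor built from $M$ random units. Their student is much wider and runs gradient flow on the teacher's predictions.

Write $L_T$ and $L_S$ for the errors of the teacher and the student. It is proved in \cite{med} that $L_S\gtrsim L_T^2$ for a target of unit norm, and that a linear network with a specially chosen anisotropic input distribution nearly attains this bound. For ReLU networks on the sphere in $\mathbb R^d$, that paper obtains $L_S=\tilde O(L_T^{1.49})$ for a linear target and $M\asymp d^2$. This result evaluates the teacher's error through a \emph{Gaussian universality ansatz}, which replaces the features by Gaussian ones with the same covariance. Under the same ansatz, deterministic equivalents such as those of \cite{def} can be used to predict finer behavior, including a quadratic law, and we do not claim that prediction as new. The problem is to determine the exponent for the actual network.

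We solve this problem in two regimes. First, let $d\to\infty$ and let the target be a spherical harmonic of degree $k$. For every polynomial width $M\gg d^k$, we prove that
\[
\inf_t L_S(t)=(1+o_P(1))\,L_T^2,
\]
where $t$ is the stopping time. This includes the setting of \cite{med}. A similar law holds for polynomial targets. For a harmonic target, the remaining error is a bias in scale, and normalizing the student reduces it to $O_P(L_T^3)$.

Second, fix $d\ge4$ and let $M\to\infty$. Consider targets of Sobolev smoothness $s>(d+2)/2$. Up to logarithmic factors, the best worst-case student error is the teacher error raised to the power
\begin{equation}\label{eq:gamma}
\gamma=\min\Big\{2,\ \frac{6s(d+1)}{(d+2)(2s+2d+1)}\Big\}.
\end{equation}
For smaller $s$ there is no polynomial gain. To our knowledge, these are the first unconditional sharp rates for the ReLU model.

Both results come from treating the teacher's residual as noise. Symmetry determines the form of its mean, and its variance is governed by the effect of removing one unit. In growing dimension we control this effect with hypercontractivity and the small-ball method \cite{men}, in the harmonic framework of \cite{gho}. In fixed dimension, the effect is described by a Lagrange function of kernel interpolation. Such functions were shown to be localized in \cite{hnw}, for quasi-uniform points and kernels associated with differential operators. We prove a version that allows clustered points and a nonlocal operator. The order of the teacher's error is closely related to the approximation results in \cite{bach}, \cite{gho}, \cite{mao}. Our contribution concerns the student.

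\section{Background and Problem Formulation}
\subsection{Random features on the sphere}
Let $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\bS^{d-1})$ under the uniform probability measure. Let $\cY_k$ be the space of spherical harmonics of degree $k$, with dimension $N_k$ and orthogonal projection $\Pi_k$. Write $f_k=\Pi_kf$. The kernel of $\Pi_k$ is $N_kG_k(w\cdot x)$, where $G_k$ is the Gegenbauer polynomial with $G_k(1)=1$; it satisfies $|G_k|\le1$ on $[-1,1]$. Sobolev norms are given by $\|f\|_{H^s}^2=\sum_k(1+k)^{2s}\|f_k\|^2$.

For an activation $\sigma$ and $w\in\bS^{d-1}$, let $\phi_w(x)$ be $\sigma(\sqrt d\,w\cdot x)$, scaled so that $\|\phi_w\|=1$. Define
\[
(Sf)(w)=\ip{\phi_w}f,\qquad K=S^2 .
\]
By the Funk--Hecke formula, $S$ acts on $\cY_k$ as a scalar $s_k$. The eigenvalues $\lambda_k=s_k^2$ of $K$ satisfy $\sum_k\lambda_kN_k=1$. The inverse $S^{-1}$ is always taken on the degrees with $s_k\neq0$. We will often use that $e\perp\phi_w$ if and only if $Se$ vanishes at $w$.

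\subsection{The teacher and the student}
We use the model of \cite{med}. Let $w_1,\dots,w_M$ be independent and uniform on $\bS^{d-1}$, and let $P$ be the orthogonal projection onto the span of $\phi_{w_1},\dots,\phi_{w_M}$. For a deterministic target $f$, the teacher is $Pf$. Its residual and its error are
\[
r=(I-P)f,\qquad L_T=\|r\|^2=\ip fr .
\]
The student has infinite width. It starts at zero and trains its output layer by gradient flow on the population squared distance to $Pf$. Thus $\partial_t\hat f_t=K(Pf-\hat f_t)$, and
\[
\hat f_t=F_tPf,\qquad F_t=I-e^{-tK},\qquad L_S(t)=\|\hat f_t-f\|^2 .
\]
As in kernel regression \cite{yao}, stopping at time $t$ amounts to a spectral filter. We call any deterministic operator $F=\sum_kF^{(k)}\Pi_k$ with $0\le F^{(k)}\le1$ a \emph{shrinkage filter}.

\subsection{Bias and variance of the student}
Let $P_{-1}$ be the projection onto the span of $\phi_{w_2},\dots,\phi_{w_M}$. Then $P-P_{-1}=u\otimes u$, where
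\[
u=(I-P_{-1})\phi_{w_1}/D,\qquad D=\|(I-P_{-1})\phi_{w_1}\|,
\]
and $u=0$ if $D=0$. For a random element $Z$ of a Hilbert space, write $\Var Z=\E\|Z-\E Z\|^2$.

\begin{Lemma}\label{le:bv}
There are $\rho_k\in[0,1]$ with $\E(I-P)=\sum_k\rho_k\Pi_k$. Hence $\E L_T=\sum_k\rho_k\|f_k\|^2$, and every shrinkage filter satisfies
\begin{equation}\label{eq:bv}
\E\|FPf-f\|^2=\sum_k\big(1-F^{(k)}(1-\rho_k)\big)^2\|f_k\|^2+\Var(Fr).
\end{equation}
Moreover, for every deterministic bounded linear map $F$ into a Hilbert space,
\begin{equation}\label{eq:es}
M\,\Var\big(\E[\ip fu Fu\mid w_1]\big)\ \le\ \Var(Fr)\ \le\ M\,\E\big[\ip fu^2\|Fu\|^2\big].
\end{equation}
\end{Lemma}

We write $\lesssim$ and $\asymp$ for comparisons up to constants, and $\lessapprox$ and $\approx$ for comparisons up to constants and fixed powers of $\log M$. The notation $a\ll b$ means $a/b\to0$.

\section{Main Results}
\subsection{The quadratic law in growing dimension}
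\begin{Assumption}\label{as:1}
The activation $\sigma$ is fixed, Lipschitz and not affine.
\end{Assumption}
Let $\mu_j$ be the fraction of the squared Gaussian $L^2$ norm of $\sigma$ carried by the Hermite polynomial of degree $j$. Since $\sigma$ is not a polynomial, infinitely many $\mu_j$ are positive. For fixed $j$ and $d\to\infty$, one has $N_j\asymp d^j$ and $\lambda_jN_j\to\mu_j$; see \cite{gho}. For ReLU, $\mu_j>0$ exactly when $j=1$ or $j$ is even.

\begin{Assumption}\label{as:2}
The numbers $k\ge1$ and $A$ are fixed, $d\to\infty$, and $d^k\ll M\le d^A$. The target $f=\sum_{j\le k}f_j$ satisfies $\|f\|=1$ and $\liminf\|f_k\|>0$, and $f_j=0$ whenever $\mu_j=0$.
\end{Assumption}

\begin{Theorem}\label{thm:high}
Under Assumptions \ref{as:1} and \ref{as:2}, the following statements hold.
\begin{enumerate}
\item[(a)] $\E L_T\asymp d^k/M$, and $L_T/\E L_T\to1$ in probability.
\item[(b)] Let $t\ll(Md^k)^{1/2}$ be deterministic. Then
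\[
L_S(t)=(1+o_P(1))\,\frac{L_T^2}{\|f_k\|^2}
\]
if and only if $\lambda_kt-\log(M/d^k)\to\infty$. Both conditions on $t$ are met by $T^*=2\lambda_k^{-1}\log(M/d^k)$.
\item[(c)] If $f=f_k$, then $L_S(t)\ge L_T^2$ for every $t$, so that $\inf_tL_S(t)=(1+o_P(1))L_T^2$. At $t=1/\lambda_k$, the normalized student satisfies $\big\|\hat f_t/\|\hat f_t\|-f\big\|^2=O_P(L_T^3)$.
\end{enumerate}
\end{Theorem}

For ReLU with a linear target and $M\asymp d^2$, the teacher's error has order $d^{-1}$ and the best student error has order $d^{-2}$. The cubic bound in (c) does not conflict with the lower bound of \cite{med}, because normalization enlarges the predictor and uses the norm of the target.

\subsection{The learning curve in fixed dimension}
Now let $\sigma$ be ReLU, fix $d\ge4$, and let $M\to\infty$. The closed span of all the features is the space $\cL$ of sums of an even function and a linear function. Put
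\[
\tau=\frac{d+2}2,\qquad b=\frac{d-1}{d+2},\qquad \kappa=M^{-1/b}.
\]

\begin{Theorem}\label{thm:fixed}
Let $f\in\cL\cap H^s$ for some $s>\tau$, and suppose that the even part of $f$ is not zero. Then $\E L_T\approx\kappa$ and, uniformly in $t\ge0$,
\begin{equation}\label{eq:curve}
\E L_S(t)\ \approx\ \|e^{-tK}f\|^2+\|\kappa(K+\kappa)^{-1}f\|^2+\kappa\min\{1,\kappa t\}^{1+b}.
\end{equation}
The implied factors depend on $d$, $s$ and $f$.
\end{Theorem}

The first term in (\ref{eq:curve}) is the part of the target that the student has not yet learned. The second is the bias inherited from the teacher. The third is the part of the teacher's random error that the student has copied by time $t$. For a polynomial target and $t=C\log M$ with $C$ large, the sum is $\approx\kappa^2$, so the quadratic law holds again.

\subsection{Sharpness of the stopping time}
Let $\cB_s=\{f\in\cL:\|f\|_{H^s}\le1\}$ and $\theta=s/\tau$. In this notation, (\ref{eq:gamma}) reads
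\[
\gamma=\min\Big\{2,\ \frac{\theta(2+b)}{1+b+\theta}\Big\}.
\]

\begin{Corollary}\label{cor}
\begin{enumerate}
\item[(a)] If $0<s\le\tau$, then $\inf_t\sup_{\cB_s}\E L_S(t)\approx\sup_{\cB_s}\E L_T\approx\kappa^\theta$.
\item[(b)] If $s>\tau$, then $\sup_{\cB_s}\E L_T\approx\kappa$ and $\inf_t\sup_{\cB_s}\E L_S(t)\approx\kappa^\gamma$. For fixed $z\ge0$, the time $t=\kappa^{-z}$ attains this rate if and only if
\[
\frac\gamma\theta\le z\le\frac{2+b-\gamma}{1+b}.
\]
\item[(c)] If $s>\tau$, every shrinkage filter satisfies $\sup_{\cB_s}\E\|FPf-f\|^2\gtrapprox\kappa^\gamma$.
\end{enumerate}
\end{Corollary}

Thus the quadratic law holds on $\cB_s$ exactly when $s\ge(d+2)(2d+1)/(d-1)$. For $s$ between $\tau$ and this threshold, the interval in (b) is a single point. Part (c) shows that the exponent cannot be improved by another rotation-invariant student kernel, by a ridge penalty, or by a chain of such students.

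\section{Failure of the Gaussian ansatz}
The restriction on the dimension in Section 3.2 is related to nearly antipodal pairs of weights. On the circle, these pairs change the exponent of the teacher's error.

\begin{Proposition}\label{prop}
Let $d=2$ and let $f$ be linear with $\|f\|=1$. With probability tending to one, the ReLU teacher satisfies $L_T\lessapprox M^{-5}$. If its features are replaced by independent centered Gaussian elements with covariance $K$, then $L_T\gtrsim M^{-4}$ with probability tending to one.
\end{Proposition}

\section{Discussion}
We have identified the weak-to-strong exponent of ReLU random feature networks at polynomial widths in growing dimension, and at large widths in every fixed dimension $d\ge4$. Several cases are not covered. We do not give the student's learning curve for $d=2,3$, or for widths superpolynomial in a growing dimension. The logarithmic factors in Theorem \ref{thm:fixed} are not optimized. The restriction $t\ll(Md^k)^{1/2}$ in Theorem \ref{thm:high} is not claimed to be necessary.

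\section{Proof}
\subsection{Proof of Lemma \ref{le:bv}}
The operator $\E(I-P)$ lies between $0$ and $I$ and commutes with the orthogonal group. The spaces $\cY_k$ are irreducible and pairwise inequivalent, so it acts on each of them as a scalar. This gives the formula for $\E L_T$ and (\ref{eq:bv}).

Next, $r=(I-P_{-1})f-\ip fu u$, and the first term does not involve $w_1$. Every square-integrable function $Z$ of the weights satisfies
\[
\sum_i\Var\big(\E[Z\mid w_i]\big)\le\Var Z\le\sum_i\E\|Z-Z_i\|^2
\]
whenever $Z_i$ does not involve $w_i$. The left side is the H\'ajek projection bound, and the right side is the Efron--Stein inequality \cite{es}. Exchangeability now gives (\ref{eq:es}). \qed

\subsection{Proof of Theorem \ref{thm:high}}
Constants may depend on $\sigma$, $k$, $A$ and $\liminf\|f_k\|$. Throughout, $d$ is large.

\medskip\noindent\emph{Step 1: a fourth moment bound.} We claim that every $e\in L^2$ satisfies
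\begin{equation}\label{eq:l4}
\|Se\|_4\lesssim\|Se\|+M^{-1/2}\|e\|.
\end{equation}
Let $\ell=\lceil2A\rceil$. For $j>\ell$ we have $\lambda_j\le1/N_j\le M^{-2}$. Hence $q=S\Pi_{>\ell}e$ satisfies $\|q\|^2\le M^{-2}\|e\|^2$. Also $\|q\|_\infty\le\|e\|$, and so $\|q\|_4^4\le M^{-2}\|e\|^4$. For the degrees $j\le\ell$, use the inequality $\|Y\|_4\le3^{j/2}\|Y\|$, valid for $Y\in\cY_j$ \cite{bec}. This proves (\ref{eq:l4}).

\medskip\noindent\emph{Step 2: two events.} For $\epsilon\in(0,1)$, consider the set of $e$ with $\|Se\|=1$ and $\|e\|\le\epsilon\sqrt M$. By (\ref{eq:l4}) and the Paley--Zygmund inequality, $\int\min\{|Se|,1\}\ge c_0$ on this set, where $c_0>0$ does not depend on $\epsilon$. Compare this integral with its empirical version at $w_2,\dots,w_M$. By symmetrization, contraction and $\|\phi_w\|=1$, the expected supremum of the absolute difference is $O(\epsilon)$.

Fix $\epsilon$ small. By the bounded differences inequality, with probability at least $1-e^{-cM}$ no such $Se$ vanishes at all of $w_2,\dots,w_M$. On this event, which we call $\Omega_1$,
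\begin{equation}\label{eq:op}
\|S(I-P_{-1})\|_{\rm op}=\|(I-P_{-1})S\|_{\rm op}\lesssim M^{-1/2}.
\end{equation}

Let $\Omega_2$ be the event that $|w_i\cdot w_l|\le d^{-1/4}$ for all $i\ne l$. It has probability at least $1-M^2e^{-\sqrt d/2}$. Fix $j_0>4A$ with $\mu_{j_0}>0$, and note that $j_0>k$. Laplace's formula states that $G_j(z)=\E(z+\mathrm i\sqrt{1-z^2}\,\xi)^j$, where $\xi$ is a coordinate of a uniform point of $\bS^{d-2}$. It gives $|G_{j_0}(z)|\lesssim d^{-j_0/4}\ll1/M$ for $|z|\le d^{-1/4}$. Therefore, on $\Omega_2$,
\begin{equation}\label{eq:gram}
\Big\|\Pi_{j_0}\sum_ia_i\phi_{w_i}\Big\|^2=\lambda_{j_0}N_{j_0}\sum_{i,l}a_ia_lG_{j_0}(w_i\cdot w_l)\gtrsim|a|^2\qquad(a\in\mathbb R^M).
\end{equation}
In particular $D\gtrsim1$. The complement of $\Omega_1\cap\Omega_2$ has probability smaller than any power of $1/M$.

\medskip\noindent\emph{Step 3: the mean.} If $j\le k$ and $\mu_j>0$, then (\ref{eq:op}) gives $\rho_j\lesssim1/(M\lambda_j)\asymp d^j/M$.

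For a lower bound, take a unit $Y\in\cY_k$ and write $PY=\sum_ia_i\phi_{w_i}$. On $\Omega_1$ we have $\|(I-P)Y\|^2\lesssim d^k/M\to0$, and hence
\[
\tfrac12\le\ip Y{PY}\le|a|\Big(\lambda_k\sum_iY(w_i)^2\Big)^{1/2}.
\]
With probability at least $1/2$, the last sum is at most $2M$. By (\ref{eq:gram}), $\|(I-P)Y\|^2\gtrsim|a|^2\gtrsim1/(M\lambda_k)$ with probability at least $1/3$. Thus
\begin{equation}\label{eq:rho}
\rho_k\asymp d^k/M,\qquad \rho_j=O(\rho_k/d)\quad\text{for $j<k$ with $\mu_j>0$}.
\end{equation}

\medskip\noindent\emph{Step 4: the variance.} Let $y$ belong to the range of $S$. Then $\ip yu=[S(I-P_{-1})y](w_1)/D$. Condition on $w_2,\dots,w_M$, and apply (\ref{eq:l4}) and (\ref{eq:op}). This gives
\begin{equation}\label{eq:u4}
\big(\E[\ip yu^4;\Omega_1\cap\Omega_2]\big)^{1/4}\lesssim\|S^{-1}y\|/M .
\end{equation}
We have $\|S^{-1}f\|^2\lesssim d^k$. Expand $\|F_tu\|^2$ in a basis of harmonics. By (\ref{eq:es}), (\ref{eq:u4}) and the Cauchy--Schwarz inequality,
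\begin{equation}\label{eq:varhigh}
\Var(F_tr)\lesssim\frac{d^k}{M^3}\sum_{j:\lambda_j>0}N_j\frac{(1-e^{-t\lambda_j})^2}{\lambda_j}+M^{-10}\le\frac{d^kt^2}{M^3}+M^{-10}.
\end{equation}
The last step uses $\sum_j\lambda_jN_j=1$. Taking $F=\ip f\cdot$ in (\ref{eq:es}) gives, in the same way, $\Var L_T\lesssim d^{2k}/M^3$.

\medskip\noindent\emph{Step 5: conclusion.} The last bound and (\ref{eq:rho}) show that $L_T=(1+o_P(1))\rho_k\|f_k\|^2$ and prove (a).

If $t\ll(Md^k)^{1/2}$, the right side of (\ref{eq:varhigh}) is $o(\rho_k^2)$. Hence, in $L^2$,
\[
f-\hat f_t=\sum_{j\le k}\big(\rho_j+(1-\rho_j)e^{-t\lambda_j}\big)f_j+o_P(\rho_k).
\]
Here $\lambda_j\ge\lambda_k$ whenever $f_j\neq0$. By (\ref{eq:rho}), the sum has norm $(1+o(1))\rho_k\|f_k\|$ if and only if $e^{-t\lambda_k}\ll\rho_k$. This proves (b).

Finally, let $f=f_k$. Then $\ip f{f-\hat f_t}=1-(1-e^{-t\lambda_k})(1-L_T)\ge L_T$, so $L_S(t)\ge L_T^2$. At $t=1/\lambda_k$ we have $\E\hat f_t=(1-e^{-1})(1-\rho_k)f$, and (\ref{eq:varhigh}) gives $\Var\hat f_t\lesssim\rho_k^3$. Normalization is Lipschitz away from the origin, which proves (c). \qed

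\subsection{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}
Put $n=d-1\ge3$, so that $2\tau=n+3$ and $\kappa=M^{-1-3/n}$. The classical formula for the cosine transform \cite{rub} gives
\begin{equation}\label{eq:eig}
\lambda_k=c_d\Big(\frac{\Gamma((k-1)/2)}{\Gamma((k+d+1)/2)}\Big)^2\asymp(1+k)^{-2\tau}\qquad(k\text{ even}).
\end{equation}
Also $\lambda_1>0$, and $\lambda_k=0$ for odd $k\ge3$. Thus $S$ is an isomorphism from $\cL$ onto $\cL\cap H^\tau$. Write $f=f^e+f^o$ for the even and odd parts, and put $g=S^{-1}f^e$.

\medskip\noindent\emph{Step 1: the good events.} Let $\delta(x,w)$ be the geodesic distance from $x$ to $\{w,-w\}$. Put
\[
h=C_0(\log M/M)^{1/n},\qquad \omega=h^{\tau+n/2},
\]
so that $h^{2\tau}\approx\kappa$ and $\omega^2\approx\kappa/M$. Let $\Omega$ be the event that every $\delta$-ball of radius $h$ contains at least two weights and that $\delta(w_i,w_l)\ge M^{-10}$ for all $i\ne l$. Let $\Omega'\subset\Omega$ require in addition that every geodesic ball of radius $h$ contains a weight.

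For large $C_0$, a covering argument and a union bound give $\Pr(\Omega')\ge1-O(M^{-20})$. Since $\kappa\ge M^{-2}$, the complement is negligible in all expectations of bounded quantities below. The event $\Omega$ is invariant under rotations, permutations and individual sign changes of the weights. On $\Omega'$, Lemma \ref{le:zeros} gives
\begin{equation}\label{eq:op2}
\|S(I-P)\|_{\rm op}=\|(I-P)S\|_{\rm op}\lesssim h^\tau .
\end{equation}

\medskip\noindent\emph{Step 2: the even features.} Let $Q$ be the projection onto the span of the even parts $\phi^e_{w_i}$. Lemma \ref{le:bv} also applies to these features. In the rest of this proof, $Q_{-i}$, $u_i$ and $D_i$ are the leave-one-out objects for the even features. Put $v_i=Su_i$, so that $v_i(w_l)=D_i1_{\{i=l\}}$. We omit the index when $i=1$, and write $w=w_1$. On $\Omega$, Lemmas \ref{le:zeros} and \ref{le:loc} give
\begin{equation}\label{eq:loc}
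D\lesssim h^{3/2},\qquad \int\big(1+\delta(x,w)/h\big)^{1/4}|v(x)|\,dx\lesssim\omega .
\end{equation}

We also need a lower bound for $D$. Let $\delta_1=\min_{l>1}\delta(w_l,w)$. There is an even bump function $\psi$ that equals one at $w$, vanishes at the other weights, and has $\|\psi\|_{H^\tau}\lesssim\delta_1^{n/2-\tau}=\delta_1^{-3/2}$. Since $S^{-1}\psi$ is orthogonal to the other features, $1\le D\|S^{-1}\psi\|$. Thus $D\gtrsim\delta_1^{3/2}$. As $\Pr(\delta_1\le x)\lesssim Mx^n$ and $n\ge3$,
\begin{equation}\label{eq:D}
\E[D^{-2};\Omega]\lesssim\int_{M^{-10}}^\infty x^{-4}\min\{1,Mx^n\}\,dx\lessapprox M^{3/n}=\frac1{M\kappa}.
\end{equation}

If $\nu$ is a random signed measure with rotation-invariant law, irreducibility gives, for deterministic $y$,
\begin{equation}\label{eq:iso}
\E\ip y\nu^2=\sum_k\|y_k\|^2\,\E\|\Pi_k\nu\|^2/N_k .
\end{equation}
Moreover $\|\Pi_kv\|^2\le N_k\|v\|_1^2$. Applying (\ref{eq:iso}) to $v1_\Omega$ and to $v1_\Omega/D$, we obtain
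\begin{equation}\label{eq:yv}
\E[\ip yv^2;\Omega]\lesssim\omega^2\|y\|^2,\qquad \E[\ip yv^2D^{-2};\Omega]\lessapprox M^{-2}\|y\|^2 .
\end{equation}
Since $N_k\asymp(1+k)^{n-1}$, splitting the next sum at $k=t^{1/(2\tau)}$ shows that on $\Omega$,
\begin{equation}\label{eq:Fu}
\|F_tu\|^2\lesssim\omega^2\sum_{k\text{ even}}N_k\frac{\min\{1,t\lambda_k\}^2}{\lambda_k}\lesssim\omega^2t^{1+b}.
\end{equation}

\medskip\noindent\emph{Step 3: the linear part of the features.} Let $\ell_1,\dots,\ell_d$ be an orthonormal basis of $\cY_1$, and put
\[
e_j=\ell_j-s_1\sum_i\ell_j(w_i)\,u_i/D_i .
\]
Then $Se_j$ vanishes at every weight. The orthogonal complement of the ReLU features in $\cL$ is therefore the orthogonal sum of $\mathrm{span}\{e_j\}$ and the space of even functions annihilated by $Q$. Hence
\[
r=r^0+r^1,\qquad r^0=(I-Q)f^e,\qquad r^1=\sum_j\beta_je_j,
\]
where $r^1$ is the projection of $f$ onto $\mathrm{span}\{e_j\}$. On $\Omega'$, (\ref{eq:op2}) gives
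\begin{equation}\label{eq:beta}
|\beta|=\|\Pi_1r^1\|\lesssim\|Sr^1\|\lesssim h^\tau\|r^1\|\lesssim h^{2\tau}\|f\|_{H^\tau}.
\end{equation}

Changing the sign of $w_i$ changes the sign of $\ell_j(w_i)$, and leaves $\Omega$ and all the $u_l$ and $D_l$ unchanged. The cross terms in second moments of $e_j$ thus vanish. By (\ref{eq:D}), (\ref{eq:yv}) and (\ref{eq:Fu}),
\begin{equation}\label{eq:ej}
\E[\|e_j\|^2;\Omega]\lessapprox\frac1\kappa,\qquad
\E[\|F_te_j\|^2;\Omega]\lessapprox1+\frac{t^{1+b}}M,\qquad
\E[\ip{f^e}{e_j}^2;\Omega]\lessapprox\frac{\|g\|^2}M .
\end{equation}

\medskip\noindent\emph{Step 4: the bias.} We show that, uniformly over $k=1$ and even $k$,
\begin{equation}\label{eq:rho2}
\rho_k\approx\kappa/(\kappa+\lambda_k).
\end{equation}
The upper bound follows from (\ref{eq:op2}) and $\rho_k\le1$. For $k=1$, the lower bound follows from $\|(I-P)\ell_j\|^2\ge\|e_j\|^{-2}$, (\ref{eq:ej}) and Jensen's inequality.

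For even $k$, let $\epsilon=cM^{-1/n}$. Define $\psi$ by convolving the indicator of $\{x:\min_i\delta(x,w_i)>2\epsilon\}$ with a smooth zonal probability kernel of radius $\epsilon$. Then $\psi$ is even and vanishes at all the weights, and its derivatives of order $j$ are $O(\epsilon^{-j})$. For small $c$, we have $\E\psi(x)\ge1/2$ at every $x$.

Take a unit $Y\in\cY_k$ and put $e=S^{-1}(Y\psi)$. Then $Pe=Qe=0$. By the Leibniz rule and interpolation between integer orders,
\[
\|e\|^2\lesssim(1+k+1/\epsilon)^{2\tau}\asymp\lambda_k^{-1}+\kappa^{-1}.
\]
Also $\E\ip Ye^2=\lambda_k^{-1}\E\ip{Y^2}\psi^2\ge1/(4\lambda_k)$. Since $\|(I-P)Y\|^2\ge\ip Ye^2/\|e\|^2$, this proves (\ref{eq:rho2}). The same lower bound holds for $Q$, and hence for $Q_{-1}$.

For $F=F_t$, the coefficient $1-F^{(k)}(1-\rho_k)$ in (\ref{eq:bv}) lies between the maximum and the sum of $e^{-t\lambda_k}$ and $\rho_k$. Thus, uniformly over all $f\in\cL$ and $t\ge0$,
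\begin{equation}\label{eq:bias}
\begin{split}
\E L_T&\approx\ip f{\kappa(K+\kappa)^{-1}f},\\
\E L_S(t)&\approx\|e^{-tK}f\|^2+\|\kappa(K+\kappa)^{-1}f\|^2+\Var(F_tr).
\end{split}
\end{equation}
For a fixed nonzero $f\in\cL\cap H^\tau$, it follows that $\E L_T\approx\kappa$. The middle term in the second line is then $\gtrsim\kappa^2$.

\medskip\noindent\emph{Step 5: upper bound on the variance.} Note that $\ip{f^e}u=\ip gv$. By (\ref{eq:es}), (\ref{eq:yv}) and (\ref{eq:Fu}),
\[
\Var(F_tr^0)\lessapprox\|g\|^2\big(\kappa^2t^{1+b}/M+M^{-19}\big).
\]
By (\ref{eq:beta}) and (\ref{eq:ej}), $\E\|F_tr^1\|^2\lessapprox\|f\|_{H^\tau}^2\kappa^2(1+t^{1+b}/M)$. We also have $\Var(F_tr)\le\E L_T$. Since $1/M=\kappa^b$, these bounds give
\begin{equation}\label{eq:varup}
\Var(F_tr)\lessapprox\|f\|_{H^\tau}^2\big(\kappa^2+\kappa\min\{1,\kappa t\}^{1+b}\big),
\end{equation}
uniformly in $f$ and $t$. This proves the upper bound in (\ref{eq:curve}).

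\medskip\noindent\emph{Step 6: lower bound on the variance.} We claim that, for a large constant $C$,
\begin{equation}\label{eq:varlow}
\Var(\Pi_kr)\gtrapprox\frac{N_k\kappa^2}{M\lambda_k}\qquad\text{for even $k$ with }\ \log^CM\le k\le\frac{M^{1/n}}{\log^CM}.
\end{equation}
Changing the signs of all the weights preserves $\Pi_k(I-P)f^e$ and negates $\Pi_k(I-P)f^o$. These two terms are therefore uncorrelated, and we may assume $f=f^e$.

We first dispose of $r^1$. We have $\|r^1\|^2=\sum_j\beta_j\ip f{e_j}$, and $|\beta|\lesssim h^\tau\|r^1\|$ on $\Omega'$. Hence $\|r^1\|^2\lesssim h^{2\tau}\sum_j\ip f{e_j}^2$ on $\Omega'$. By (\ref{eq:op2}) and (\ref{eq:ej}),
\[
\E\|\Pi_kr^1\|^2\le\lambda_k^{-1}\E\|Sr^1\|^2\lessapprox\kappa^2/(M\lambda_k).
\]
This is smaller than the right side of (\ref{eq:varlow}) by the factor $N_k$. For large $C$, it thus suffices to prove (\ref{eq:varlow}) for $r^0$.

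Put $\bar v=\int v=s_0\ip 1u$. Since $Du=(I-Q_{-1})\phi_w^e$ and $\E\phi_w^e$ is the constant $s_0>0$, Step 4 gives
\[
\E[D\bar v]=s_0^2\,\E\|(I-Q_{-1})1\|^2\gtrsim\kappa .
\]
Combining this with $D\lesssim h^{3/2}$ on $\Omega$ yields
\begin{equation}\label{eq:vbar}
\E\bar v^2\gtrapprox\kappa^2/h^3\approx\kappa/M.
\end{equation}

We next compare $v$ with a point mass $\bar v$ at $w$. Let $\nu$ be their difference, and let $\eta=\min\{1/4,s-\tau\}$, so that $g\in H^\eta$. For even $j$, Bernstein's inequality gives $1-G_j(w\cdot x)\lesssim\min\{1,j\delta(x,w)\}^2$. The reproducing kernels of $\cY_j$ at $x$ and at $w$ are at squared distance $2N_j(1-G_j(w\cdot x))$. By (\ref{eq:loc}), it follows that $\|\Pi_j\nu\|\lesssim\sqrt{N_j}(jh)^\eta\omega$ on $\Omega$. Using (\ref{eq:iso}), first for even polynomials and then by approximation, we obtain
\begin{equation}\label{eq:point}
\E\big[(\ip gv-g(w)\bar v)^2;\Omega\big]\lesssim h^{2\eta}\omega^2 .
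\end{equation}
Likewise, $(\Pi_kv)(w)/N_k=\bar v+O((kh)^\eta\omega)$ on $\Omega$.

Let $Y$ range over an orthonormal basis of $\cY_k$. Put $m_Y(w)=\E[\ip gv\ip Yv\mid w]$ and $\zeta=\mathrm{sign}(g)$. Then
\begin{align*}
\sum_Y\Cov\big(m_Y(w),\zeta(w)Y(w)\big)
&=\E\big[\zeta(w)\ip gv(\Pi_kv)(w)\big]-\E\big[\ip gv\ip{\Pi_k\zeta}v\big]\\
&=N_k\Big(\|g\|_1\,\E\bar v^2+O\big((kh)^\eta\omega^2\big)\Big)+O(\omega^2).
\end{align*}
Here we used (\ref{eq:point}), (\ref{eq:yv}), and the fact that $\E[\bar v^2\mid w]$ is constant by rotation invariance. Since $g\ne0$, (\ref{eq:vbar}) shows that this sum is $\gtrapprox N_k\kappa/M$ in the range of (\ref{eq:varlow}), provided $C$ is large.

As $\sum_Y\Var(\zeta Y)\le N_k$, the Cauchy--Schwarz inequality gives $\sum_Y\Var\, m_Y\gtrapprox N_k\kappa^2/M^2$. The lower bound in (\ref{eq:es}) reads $\Var(\Pi_kr^0)\ge M\lambda_k^{-1}\sum_Y\Var\, m_Y$. This proves (\ref{eq:varlow}).

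To finish, let $k_*=\min\{t^{1/(2\tau)},M^{1/n}/\log^CM\}$. Suppose that $k_*\ge2\log^CM$. For even $k\in[k_*/2,k_*]$ we have $1-e^{-t\lambda_k}\gtrsim1$, and summing (\ref{eq:varlow}) over these $k$ gives
\[
\Var(F_tr)\gtrapprox\kappa^2k_*^{n+2\tau}/M\approx\kappa\min\{1,\kappa t\}^{1+b}.
\]
If $k_*<2\log^CM$, the third term of (\ref{eq:curve}) is $\lessapprox\kappa^2/M$ and is absorbed by the second. Together with (\ref{eq:bias}), this completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
By (\ref{eq:eig}), for $t\ge1$ the suprema over $\cB_s$ of
\[
\ip f{\kappa(K+\kappa)^{-1}f},\qquad\|e^{-tK}f\|^2,\qquad\|\kappa(K+\kappa)^{-1}f\|^2
\]
have orders $\kappa^{\min\{\theta,1\}}$, $t^{-\theta}$ and $\kappa^{\min\{\theta,2\}}$, respectively. Part (a) and the teacher's rate in (b) follow from (\ref{eq:bias}) and $\Var(F_tr)\le\E L_T$.

Now let $\theta>1$. Use (\ref{eq:varup}) for the upper bound, and Theorem \ref{thm:fixed} with $f=1$ for the variance term of the lower bound. This gives
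\[
\sup_{\cB_s}\E L_S(\kappa^{-z})\approx\kappa^{\theta z}+\kappa^{\min\{\theta,2\}}+\kappa^{1+(1+b)(1-z)_+}.
\]
The first and third exponents agree at $z_*=(2+b)/(1+b+\theta)\in(0,1)$, and $\gamma=\min\{2,\theta z_*\}\in(1,\theta)$. All three exponents are at least $\gamma$ exactly on the interval stated in (b). It remains to prove (c), which also shows that no other time does better.

For $f=1$, the bias in (\ref{eq:bv}) is at least $\rho_0^2\gtrapprox\kappa^2$. Put $k_*=M^{z_*/n}$. If $F^{(k)}\le1/2$ for some even $k\in[k_*,2k_*]$, a harmonic of degree $k$ with unit $H^s$ norm has squared bias $\gtrsim k_*^{-2s}=\kappa^{\theta z_*}$. Otherwise, (\ref{eq:varlow}) with $f=1$ gives $\Var(Fr)\gtrapprox\kappa^2k_*^{n+2\tau}/M=\kappa^{\theta z_*}$. \qed

\subsection{Proof of Proposition \ref{prop}}
Put $\epsilon=M^{-2}\log M$, and fix two short arcs centered at orthogonal directions. With probability tending to one, the following two properties hold. First, all gaps between consecutive weights are $O(\log M/M)$. Second, each arc contains a weight $w$ such that $-w$ is within $\epsilon$ of another weight. To see the second property, note that the first half of the sample places $\gtrsim M$ points in each arc that are $2\epsilon$-separated. The second half misses the $\epsilon$-neighborhoods of all their antipodes with probability at most $e^{-cM^2\epsilon}$.

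Let $e$ be a unit vector orthogonal to the features, and put $q=Se$. Formula (\ref{eq:eig}) also holds for $d=2$, and gives $\|q''\|\lesssim1$. Since $q$ vanishes at the weights, $q'$ has a zero in every gap. Hence $\|q'\|_\infty\lessapprox M^{-1/2}$. At each of the two weights above,
\[
2|q_1(w)|=|q(w)-q(-w)|=|q(-w)|\le\epsilon\|q'\|_\infty\lessapprox M^{-5/2},
\]
because the odd part of $q$ is its linear part $q_1$. The two directions are uniformly independent, so $\|\Pi_1e\|\lessapprox M^{-5/2}$. Therefore $L_T=\sup_e\ip fe^2\lessapprox M^{-5}$.

For Gaussian features, choose $2M$ orthonormal eigenfunctions of $K$ that are orthogonal to $f$ and have eigenvalues $\gtrsim M^{-4}$. With probability tending to one, a standard Gaussian $2M\times M$ matrix has smallest singular value $\gtrsim\sqrt M$, and a standard Gaussian vector in $\mathbb R^M$ has norm $\lesssim\sqrt M$. A network with output weights $a$ then has error $\gtrsim M^{-3}|a|^2$ along these eigenfunctions, and its inner product with $f$ is $O(\sqrt M|a|)$. If that inner product is below $1/2$, the error exceeds $1/4$. Otherwise $|a|^2\gtrsim1/M$, and the error is $\gtrsim M^{-4}$. \qed

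\subsection{Some auxiliary lemmas}
Here $\tau=(n+3)/2$, $h$ is sufficiently small, and constants depend only on $n$.

\begin{Lemma}[Functions with scattered zeros, \cite{nww}, \cite{lnww}]\label{le:zeros}
Suppose that $q\in H^\tau(\bS^n)$ has a zero in every geodesic ball of radius $h$. Then
\[
\|q\|_{H^{\tau-l}}\lesssim h^l\|q\|_{H^\tau}\quad(0\le l\le\tau),\qquad\|q\|_\infty\lesssim h^{\tau-n/2}\|q\|_{H^\tau}.
\]
\end{Lemma}
Only the case $l=\tau$ is needed from the references. The other bounds follow by interpolation and Agmon's inequality.

\begin{Lemma}[Localization]\label{le:loc}
In the notation of Section \ref{sec:fixed}, on the event $\Omega$,
\[
\int\big(1+\delta(x,w)/h\big)^{1/4}|v(x)|\,dx\lesssim h^{\tau+n/2}.
\]
\end{Lemma}
\begin{proof}
We use a higher-order form of the double commutator identity behind the IMS localization formula. By rotation, assume that $w$ is the first coordinate vector.

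For every $k\ge0$, let $\Lambda$ act on $\cY_k$ as $c_d^{-1}\big(\Gamma((k+d+1)/2)/\Gamma((k-1)/2)\big)^2$. Thus $\Lambda=K^{-1}$ on even functions. By Stirling's formula, this multiplier is a symbol of order $2\tau$ in $k+(n-1)/2$, which is the eigenvalue of $(-\Delta+(n-1)^2/4)^{1/2}$ on $\cY_k$. A symbol of order $2\tau$ applied to this first-order elliptic operator is a pseudodifferential operator of order $2\tau$ \cite{str}. Each commutator with a smooth function $p$ lowers the order by one. Hence the $2l$-fold commutator $\mathrm{ad}_p^{2l}\Lambda$ is bounded from $H^{\tau-l}$ to $H^{-(\tau-l)}$.

Let $p(x)$ be any entry of the matrix $xx^\top-ww^\top$. It is even and vanishes at $w$. Put $m=\lfloor n/2\rfloor+1<\tau$. We prove by induction that
\begin{equation}\label{eq:ind}
\|p^jv\|_{H^\tau}\lesssim h^j,\qquad0\le j\le m .
\end{equation}
The case $j=0$ holds because $v=Su$ and $\|u\|=1$.

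Let $j\ge1$. The even function $p^{2j}v$ vanishes at all the weights, so $S^{-1}(p^{2j}v)$ is orthogonal to the even features. Since $u$ lies in their span, $\ip{p^{2j}v}{\Lambda v}=0$.

The polynomial $(X^j-Y^j)^2$ is symmetric, homogeneous of even degree, and zero when $X=Y$. Hence, for some constants $c_{j,l}$,
\[
X^{2j}+Y^{2j}-2X^jY^j=\sum_{l=1}^jc_{j,l}(X-Y)^{2l}(XY)^{j-l}.
\]
Let $X$ and $Y$ be left and right multiplication of operators by $p$. Apply this identity to $\Lambda$ and evaluate the resulting quadratic forms at $v$. The first two terms vanish, and we get
\[
-2\ip{p^jv}{\Lambda p^jv}=\sum_{l=1}^jc_{j,l}\big\langle p^{j-l}v,\ (\mathrm{ad}_p^{2l}\Lambda)\,p^{j-l}v\big\rangle .
\]
Each $p^{j-l}v$ vanishes at $\pm w_2,\dots,\pm w_M$. On $\Omega$, these points meet every ball of radius $h$. By Lemma \ref{le:zeros} and the induction hypothesis,
\[
\|p^jv\|_{H^\tau}^2\lesssim\sum_{l=1}^j\|p^{j-l}v\|_{H^{\tau-l}}^2\lesssim\sum_{l=1}^jh^{2l}h^{2(j-l)}\lesssim h^{2j}.
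\]
This proves (\ref{eq:ind}).

A further application of Lemma \ref{le:zeros} gives $\|v\|\lesssim h^\tau$ and $\|p^mv\|\lesssim h^{\tau+m}$. The largest entry of $xx^\top-ww^\top$ in absolute value is comparable to $\delta(x,w)$. Therefore $\|(1+\delta(\cdot,w)/h)^mv\|\lesssim h^\tau$. Since $2m-1/2>n$, we have $\int(1+\delta(x,w)/h)^{1/2-2m}dx\lesssim h^n$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
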